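# The delocalization edge of one-dimensional speckle potentials in a box

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine the energy at which the eigenstates of a one-dimensional speckle potential in a box of length $L$ become extended. For any fixed intensity, repulsive or attractive, this happens at the wave number $k_L=\ln L/(2\ln\ln L)$, in units of the Born effective mobility edge. We prove that, with probability tending to one, every eigenstate with wave number $\kappa k_L$ has a flat envelope if $\kappa>1$, and is exponentially localized on the length $L^{\kappa+o(1)}$ if $0<\kappa<1$. Its participation dimension is therefore $\min(\kappa,1)$. The result extends to intensities that grow or vanish as a power of $\ln L$. The proof includes the full long-range correlations of the speckle.

## I. Introduction

Laser speckles are a standard source of disorder for ultracold atoms, and were used to observe Anderson localization of matter waves in one dimension [1]. Their power spectrum has compact support. In the Born approximation the Lyapunov exponent therefore vanishes above an energy $E_C$, the effective mobility edge [2].

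For the infinite system, the weak-disorder expansion has been carried to fourth order in Refs. [3,4], following Ref. [5]. These works find localization above $E_C$ and argue that further effective edges follow. Strong speckles have been studied by approximate and numerical methods [6,7]. Above-barrier reflection in smooth random potentials has been discussed in terms of complex turning points [8].

Less is known for a finite system. Giacomelli [9] studied the speckle in a box numerically and identified localized, intermediate and extended regions of the spectrum. For $L\lesssim10^3$ he found that the intermediate region does not coincide with $E_C$, and he described the localization length by an empirical fit. Rigorous results exist for uncorrelated disorder. For white noise, Dumaz and Labbé [10] showed that the localization length is of order $E$, so that delocalization occurs at $E\asymp L$. Weak independent lattice disorder is treated in Ref. [11]. These methods rely on independence and on a nonzero Born term, and a speckle above $E_C$ has neither. To our knowledge, the position of the delocalization edge as a function of $L$ has not been determined for a speckle.

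In this article we find that edge, with its exact leading constant, and the exponent of the localization length below it. The statements hold simultaneously for all eigenstates in the energy range considered. The edge is set by backscattering processes whose order grows with $L$, so it is out of reach of any fixed order of perturbation theory.

Several ingredients have known antecedents. These are high-order approximations to above-barrier reflection [12], Gasymov's potentials with one-sided spectrum [13], second-order expansions of the amplitude [14], products of non-identically distributed matrices [15], averaging over a local parameter [16], and the elimination of double resonances [17]. The main new step is a lower bound on the reflection from rare peaks that matches the upper bound.

Section II defines the model. Section III states and discusses the result, and Sec. IV summarizes it. The proof is given in Appendices A–E.

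## II. Model and methods

We take the inverse of the aperture wave number as the unit of length. The field $\phi$ is a centred circular complex Gaussian process with

$$\langle\phi(x)\overline{\phi(y)}\rangle=\frac{\sin(x-y)}{x-y}.$$

The intensity $|\phi|^2$ is exponentially distributed and has the usual $\mathrm{sinc}^2$ correlation. The Hamiltonian is

$$H=-\frac{d^2}{dx^2}+V(x),\qquad V=s|\phi|^2,\qquad \psi(0)=\psi(L)=0. \tag{1}$$

This is the model of Ref. [9], up to a constant change of the unit of length. In our units $E_C=s+1$.

For a real normalized eigenstate $\psi$ with energy $E=k^2$ we use the following quantities.

1. The envelope $R=(\psi^2+\psi'^2/k^2)^{1/2}$.
2. The participation ratio $PR=\big(L\int_0^L\psi^4dx\big)^{-1}$, which equals $2/3$ in the empty box.
3. The participation dimension $D=\ln(L\cdot PR)/\ln L$.

To include weak and strong speckles we let

$$s=s_0(\ln L)^\beta,\qquad s_0\neq0,\quad\beta<1,$$

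with $s_0$ and $\beta$ fixed. A fixed intensity corresponds to $\beta=0$. We set

$$k_L=\frac{\ln L}{2(1-\beta)\ln\ln L},\qquad \kappa=\frac{k}{k_L},\qquad \eta_L=\frac{\ln\ln\ln L}{\ln\ln L}. \tag{2}$$

## III. Excited states

### A. Localized and extended regions

**Theorem.** *Fix $s_0\ne0$, $\beta<1$ and $0<\kappa_0<1$. There is a constant $C$ such that, for all large $L$ and with probability at least $1-1/L$, every eigenstate of (1) with $E\ge(\kappa_0k_L)^2$ has the following properties.*

*(i) $R(x)/R(y)=1+o(1)$ whenever $|x-y|\le L^{\kappa-C\eta_L}$.*

*(ii) There is a point $x_*$ such that, throughout the box,*

$$R(x)\le C\,R(x_*)\exp\left(-\frac{|x-x_*|}{L^{\kappa+C\eta_L}}\right).$$

*(iii) $|D-\min(\kappa,1)|\le C\eta_L$. If $\kappa\ge1+C\eta_L$, then $PR=2/3+o(1)$.*

*The terms $o(1)$ are uniform over the eigenstates.*

Iterating (i) gives an exponential lower bound on the tails, and (ii) gives an upper bound. For $\kappa<1$ the localization length is thus determined on both sides:

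$$\ell_{loc}=L^{\kappa+O(\eta_L)}=\left(\frac{k}{|s|}\right)^{2k}e^{O(k\ln\ln k)}. \tag{3}$$

Above $k_L$ the envelope is constant across the box. The intermediate region is confined to $|\kappa-1|\le C\eta_L$, so its relative width tends to zero. For fixed $s$ the delocalization energy is

$$E_*(L)=\left(\frac{\ln L}{2\ln\ln L}\right)^2\big(1+O(\eta_L)\big). \tag{4}$$

At leading order it depends on neither the sign nor the value of $s$.

### B. Origin of the edge

The following heuristic explains Eq. (3). It is not used in the proof.

One scattering event transfers a momentum of at most $2$, so reversing the momentum $k$ takes about $k$ events. A peak of height $h$ in $|\phi|^2$ then reflects with probability roughly $(|s|h/k^2)^{2k}$. Such peaks have density about $e^{-h}$. The product of these factors is largest for $h\sim k$, where it is $(|s|/k)^{2k}e^{O(k)}$. Localization is therefore due to rare peaks, although they lie far below the energy of the particle.

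### C. Relation to the effective mobility edge

The energy $E_C$ marks a change in the leading order of the weak-disorder expansion [3,4]. The theorem shows that it is not the energy at which the states of a large box become extended. For fixed $s$, one has $E_*(L)/|E_C|\to\infty$ whenever $E_C\neq0$. This proves, for large boxes, the separation of the two energies seen numerically in Ref. [9].

The result is asymptotic and $\eta_L$ decreases slowly, so it does not give numerical values at $L\sim10^3$. It also makes no statement about the ground state or the other states with $E<(\kappa_0k_L)^2$, where $\kappa_0$ is arbitrarily small but fixed.

## IV. Summary

The excited states of a speckle in a box delocalize where $(k/|s|)^{2k}$ reaches $L$, up to a factor $L^{o(1)}$. Below this point each state decays exponentially from a single region, and its participation dimension grows linearly with $k$. Above it all states are extended. For fixed intensity the edge grows as $(\ln L/\ln\ln L)^2$ in energy, compared with $L$ for white noise. The prefactor in Eq. (3) and the statistics inside the intermediate region remain open.

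## Appendix A: A high-order WKB basis

**Conventions.** Throughout, $L$ is large. The constants $c,C>0$ depend only on $s_0,\beta,\kappa_0$ and may change from line to line. A quantity is *negligible* if it is smaller than every power of $1/L$. An event is *overwhelming* if its complement has negligible probability. We set

$$\Xi=L^{\eta_L},\quad M=\sqrt{k_L}\,\ln k_L,\quad \delta=\frac1{\ln k},\quad N=\lfloor(1-2\delta)k\rfloor,\quad \epsilon=\Big(\frac{|s|}{k}\Big)^k(\ln k)^{6k}.$$

For $\kappa\ge\kappa_0/2$ we have $k^{-C}\le|s|/k\le k^{-c}$. In the *main range* $\kappa_0/2\le\kappa\le10$, Eq. (2) gives

$$\epsilon=L^{-\kappa/2}\,\Xi^{O(1)},\qquad(\ln k)^k\le\Xi^C,\qquad e^{O(k)}\le\Xi=L^{o(1)},\qquad k^{-k}\le L^{-c}. \tag{A1}$$

For an entire function $f$ and real $x$, define $\|f\|_{x,\sigma}=\sup_{r\ge0}\sigma^{-r}|f^{(r)}(x)|$. The Leibniz and Taylor formulas give

$$\|fg\|_{x,\sigma+\sigma'}\le\|f\|_{x,\sigma}\|g\|_{x,\sigma'},\qquad \|f\|_{y,\sigma}\le e^{\sigma|x-y|}\|f\|_{x,\sigma}. \tag{A2}$$

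Suppose $h$ is a centred circular Gaussian function with $\langle|h^{(r)}(x)|^2\rangle\le b^2\sigma^{2r}/\sqrt{2r+1}$ for all $r$. A union bound over $r$ gives

$$P(\|h\|_{x,\sigma}>tb)\le Ce^{-t^2},\qquad t\ge1. \tag{A3}$$

By (A2), a union bound over integer points extends this to intervals. Since $\langle|\phi^{(r)}|^2\rangle=1/(2r+1)$, Eq. (A3) applies with $b=\sigma=1$ to $\phi$ and to each of its independent Gaussian summands. In particular, $\|\phi\|_{x,1}\le M$ on $[0,L]$ with overwhelming probability.

We also fix an even function $\hat\chi\ge0$ supported in $[-1/2,1/2]$, with $|\hat\chi^{(r)}|\le C^{r+1}r!^2$. We normalize its Fourier transform by $\chi(0)=1$. Then $\chi(x)\ge1-x^2/8$, and repeated integration by parts gives $\|\chi\|_{x,1}\le Ce^{-c\sqrt{|x|}}$.

**The Riccati equation.** The operator $Gf=\sum_{r\ge0}(-1)^rf^{(r)}/(2ik)^{r+1}$ inverts $\partial_x+2ik$. For $\sigma<2k$ it satisfies $\|Gf\|_{x,\sigma}\le\|f\|_{x,\sigma}/(2k-\sigma)$. For a possibly complex potential $V$, define

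$$\mu_1=GV,\qquad\mu_n=-G\sum_{j=1}^{n-1}\mu_j\mu_{n-j},\qquad\mu=\sum_{n=1}^N\mu_n,\qquad m=ik+\mu.$$

The residual of the Riccati equation is

$$\rho:=m'+m^2+k^2-V=\sum_{i,j\le N,\ i+j>N}\mu_i\mu_j. \tag{A4}$$

**Lemma 1.** *Let $\kappa\ge\kappa_0/2$ and $2\le\sigma\le\sqrt k$. Suppose that $\|V\|_{x,2},\|\tilde V\|_{x,2}\le A\le|s|k\ln^3k$. Then, at $x$,*

$$|\mu|\le\frac A{\delta k},\qquad\Big|\mu-\frac V{2ik}\Big|\le k^{-c}\frac Ak,\qquad|\rho|\le\epsilon,$$

$$|\mu-\tilde\mu|\le\frac{\|V-\tilde V\|_{x,\sigma}}{\delta k},\qquad|\rho-\tilde\rho|\le\epsilon\|V-\tilde V\|_{x,\sigma}.$$

*If $A\le|s|k^{2/3}$, then also $|\rho|\le\epsilon k^{-k/4}A/|s|$.*

*Proof.* The function $\mu_n$ is a sum of at most $4^{n-1}$ terms, each containing $n$ factors $V$ and $2n-1$ operators $G$. By (A2), each $G$ acts on a function whose norm has index at most $2N+\sqrt k\le2k-2\delta k$. This remains true if one factor $V$ is measured with index $\sigma$. Each $G$ therefore contributes at most $1/(2\delta k)$.

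Put $\alpha=A/(\delta k)^2\le|s|\ln^5k/k$. We obtain $|\mu_n|\le A\alpha^{n-1}/(2\delta k)$. The part of $\rho$ of degree $n$ is at most $A\alpha^{n-1}$, so $|\rho|\le2A\alpha^N$.

For differences, replace the factors $V$ by $\tilde V$ one at a time. This replaces one factor $A$ by $n\|V-\tilde V\|_{x,\sigma}$, and gives $|\rho-\tilde\rho|\le2k\alpha^N\|V-\tilde V\|_{x,\sigma}$.

The claims follow from $(k/|s|)^{k-N}=e^{O(k)}$ and $|GV-V/2ik|\le CA/k^2$. ∎

**Equation of motion.** For real $V$ satisfying Lemma 1, put $p=\operatorname{Im}m=k(1+o(1))$ and $q=\rho/2p$. For a real solution $\psi$, put

$$Z=(\psi'-m\psi)/\sqrt p.$$

The map $(\psi,\psi')\mapsto Z$ has determinant one, and $|Z|^2=kR^2(1+o(1))$. The imaginary part of (A4) is $p'=\operatorname{Im}\rho-2p\operatorname{Re}m$. Using this and $\operatorname{Im}Z=-\sqrt p\,\psi$, we find

$$Z'=-i(p+\operatorname{Re}q)Z+iq\bar Z. \tag{A5}$$

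In particular, $|(\ln|Z|)'|\le\epsilon$.

For $|w|<1$ define $|Z|_w=|Z+w\bar Z|/\sqrt{1-|w|^2}$. Direct differentiation shows that $|Z|_w$ is constant in $x$ if

$$w'=-2i(p+\operatorname{Re}q)w-iq-i\bar qw^2. \tag{A6}$$

**Dependence on a parameter.** Let $V_t=s|\varphi+th|^2$ with real $t$, where $\|\varphi+th\|_{x,1}\le CM$ and $\|h\|_{x,1}\le C$. Continue $V_t$ polynomially in $t$. Lemma 1 and Cauchy's estimate on a disc of radius $M/\|h\|_{x,1}$ give

$$|\partial_tp|\le k\|h\|_{x,1},\qquad\partial_t^2p=-\frac sk\Big(|h|^2+O(k^{-c})\|h\|_{x,1}^2\Big),\qquad\partial_tq,\ \partial_t^2q=O(\epsilon). \tag{A7}$$

## Appendix B: Reflection from a rare peak

In Appendices B–D, $k$ is fixed in the main range. Let $X=\ln^4k$ and define the local reflection amplitude

$$B[V]=\int_{-X}^X\rho(x)\exp\Big(2\int_0^xm\Big)dx.$$

If the hypotheses of Lemma 1 hold on $[-X,X]$, then $|\mu|\le k^{1-c}$ there, and

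$$|B[V]|\le\epsilon e^k,\qquad|B[V]-B[\tilde V]|\le\epsilon e^k\sup_{|x|\le X}\|V-\tilde V\|_{x,\sigma}. \tag{B1}$$

**Lemma 2.** *There is a constant $C_0$ with the following property. For each $k$ there is a deterministic real function $f$, with spectrum in $[-1+\delta/2,1-\delta/2]$ and*

$$\|f\|_{x,1}\le C\sqrt{\delta k}\,e^{-c\sqrt{\delta|x|}}, \tag{B2}$$

*such that, with probability at least $1/\Xi$,*

$$\sup_{|x|\le k^3}\|\phi\|_{x,1}\le2k^{1/4}\qquad\text{and}\qquad\big|B[s|\phi+f|^2]\big|\ge d:=\epsilon\,\Xi^{-C_0}.$$

*Proof. Step 1: a complex potential without cancellations.* Let $n=\lceil k/(1-\delta)\rceil$ and $u_0=k/n$, so that $N<n\le2N$. Put

$$g(x)=\sqrt{\operatorname{sgn}(s)\,\delta k}\;e^{-iu_0x}\chi(\delta x),\qquad V=sg^2=|s|\delta k\,e^{-2iu_0x}\chi(\delta x)^2.$$

Since $u_0+\delta\le1$, the Leibniz formula shows that $g$ satisfies (B2).

We use the convention $V(x)=\int\hat V(u)e^{-iux}du$. Then $\hat V\ge0$, and its support is a compact subset of $(0,2)$. The functions $\nu_j=i\mu_j$ obey

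$$(2k-u)\hat\nu_1=\hat V,\qquad(2k-u)\hat\nu_j=\sum_{i=1}^{j-1}\hat\nu_i*\hat\nu_{j-i}.$$

By induction, $\hat\nu_j\ge(2k)^{1-2j}\hat V^{*j}$ for $j\le N$.

The primitive of $\mu$ that vanishes at infinity,

$$S(x)=\sum_{j\le N}\int u^{-1}\hat\nu_j(u)e^{-iux}du,$$

also has a nonnegative Fourier transform. Lemma 1 gives $|S|\le\int|\mu|\le C|s|\ln k\le k/4$. Now

$$\int_{\mathbb R}\rho\,e^{2\int_0^xm}dx=-e^{-2S(0)}\sum_{i,j\le N,\ i+j>N}\ \sum_{l\ge0}\frac{2^l}{l!}\int_{\mathbb R}\nu_i\nu_jS^le^{2ikx}dx.$$

Each integral on the right is a convolution of nonnegative functions evaluated at $2k$, times $2\pi$. We may therefore keep a single term, with $l=0$ and $i+j=n$. Since $nu_0=k$, the modulus of the left side is at least

$$e^{-k}(2k)^{2-2n}(|s|\delta k)^n\int\chi(\delta x)^{2n}dx\ \ge\ \epsilon\,\Xi^{-C}.$$

Here we used $\int\chi(\delta x)^{2n}dx\ge c/\sqrt n$, $n=k+O(\delta k)$ and (A1).

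For $|x|\ge X$ we have $\|g\|_{x,1}\le1$. By the last bound of Lemma 1, this region contributes at most $\epsilon k^{-k/5}$. Hence

$$|B[sg^2]|\ge\epsilon\,\Xi^{-C}. \tag{B3}$$

*Step 2: an analytic path to real potentials.* Write $\phi=\phi_{in}+\phi_{out}$, where $\phi_{in}$ is the conditional expectation of $\phi$ given $\phi^{(r)}(0)$ for $0\le r<\lceil k\rceil$. The two parts are independent. The first has complex dimension $\lceil k\rceil$, and the second vanishes at $0$ to order $\lceil k\rceil$.

By (A3), with probability at least $1/2$ both parts satisfy $\|\cdot\|_{x,1}\le k^{1/4}$ for $|x|\le k^3$. We work on this event. For $\sigma=k^{1/4}$ and $|x|\le X$, Eq. (A2) gives

$$\|\phi_{out}\|_{x,\sigma}\le e^{\sigma X}k^{1/4}\sigma^{-k}\le k^{-k/5}. \tag{B4}$$

For complex $\zeta$, put $t=(1+\zeta^2)/2$ and $f_\zeta=\operatorname{Re}g+\zeta\operatorname{Im}g$. Define

$$V_\zeta=s\,(t\phi_{in}+\phi_{out}+f_\zeta)(t\bar\phi_{in}+\bar\phi_{out}+f_\zeta),$$

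where real parts, imaginary parts and conjugates are taken for real $x$.

The function $F(\zeta)=B[V_\zeta]/(\epsilon e^k)$ is analytic. By (B1), $|F|\le1$ for $|\zeta|\le2$. At $\zeta=i$ we have $t=0$ and $f_\zeta=g$. Thus (B1), (B3) and (B4) give $|F(i)|\ge\Xi^{-C}$.

The function $\ln|F|$ is subharmonic and nonpositive on the upper half of the disc $|\zeta|<2$. The harmonic measure of this half-disc, seen from $i$, has density at least $c$ on $[-1,1]$. Therefore

$$\int_{-1}^1\ln\frac1{|F(\zeta)|}\,d\zeta\le C\ln\Xi.$$

For a suitable $C_0$, it follows that $|B[V_\zeta]|\ge d$ on at least half of $[-1,1]$.

*Step 3: the probability.* By Fubini's theorem there is a deterministic $\zeta\in[-1,1]$ for which the event of Step 2 and the bound $|B[V_\zeta]|\ge d$ hold together with probability at least $1/4$. Take $f=f_\zeta$.

For this $\zeta$ we have $V_\zeta=s|t\phi_{in}+\phi_{out}+f|^2$ with $1/2\le t\le1$. The law of $t\phi_{in}+\phi_{out}$ has density at most $4^{\lceil k\rceil}$ with respect to the law of $\phi$. The event in the lemma thus has probability at least $4^{-\lceil k\rceil-1}\ge1/\Xi$. ∎

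## Appendix C: Independent blocks

We now separate the long-range part of the field, on which we will condition.

Choose $\Lambda$ between $\Xi^{5C_0+15}$ and twice this value, such that $J=L/\Lambda$ is an integer. Put $x_j=j\Lambda$. The block $I_j=[x_j,x_{j+1}]$ has centre $y_j$ and middle third $I_j^\circ$.

Let $\lambda=\Lambda^{-1/2}$. Choose a cutoff $0\le\omega\le1$ supported in $[-1,1]$, equal to $1$ on $[-1+\lambda,1-\lambda]$, with $|\omega^{(r)}|\le(C/\lambda)^rr!^2$. Integration by parts shows that $\mathcal K(x)=(2\pi)^{-1}\int\omega(u)e^{iux}du$ satisfies

$$|\mathcal K^{(r)}(x)|\le C(3/2)^re^{-c\sqrt{\lambda|x|}}.$$

We can write $\phi$ as $\sqrt\pi\int\mathcal K(x-y)\,d\mathcal W(y)$, with $\mathcal W$ a complex white noise, plus an independent field of spectral density $(1-\omega^2)/2$ on $[-1,1]$. All derivatives of the latter field have variance at most $\lambda$. Define

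$$\phi_j(x)=\sqrt\pi\int_{I_j^\circ}\mathcal K(x-y)\,d\mathcal W(y),\qquad\phi_B=\phi-\sum_{j=0}^{J-1}\phi_j.$$

These fields are independent. Put $\tau_0=e^{-\Lambda^{1/5}}$, which is negligible. By (A3), with overwhelming probability the following bounds hold for all $j$ and all $x\in[0,L]$:

$$\begin{aligned}&\|\phi_B\|_{x,1}\le M,\qquad\|\phi_j\|_{x,1}\le M,\\&\|\phi_j\|_{x,2}\le\tau_0\quad\text{outside the interior of }I_j,\\&\|\phi_B\|_{x,2}\le\Lambda^{-1/5}\quad\text{for }|x-y_j|\le k_L^4.\end{aligned}\tag{C1}$$

From now on $\phi_B$ is fixed and satisfies its bounds in (C1).

Set $\tilde\phi_j=\phi_j$ if $\|\phi_j\|_{x,1}\le2M$ on $I_j$ and $\|\phi_j\|_{x,2}\le2\tau_0$ at both ends of $I_j$. Otherwise set $\tilde\phi_j=0$. Define

$$V^0=s|\phi_B+\tilde\phi_j|^2\quad\text{on }I_j.$$

The restrictions of $V^0$ to different blocks are independent. On the event (C1), $\sup_{[0,L]}|V-V^0|$ is negligible.

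At each point $x_j$, define $Z$ using the deterministic potential $s|\phi_B|^2$. Propagation through $I_j$ in the potential $V^0$ is then a map

$$U_jZ=a_jZ+b_j\bar Z,\qquad|a_j|^2-|b_j|^2=1.$$

By Lemma 1, $U_j$ differs negligibly from the propagator of (A5) built from $s|\phi_B+\tilde\phi_j|^2$. In particular, $|b_j|\le\Lambda\epsilon$. A direct calculation gives

$$|U_jZ|_w=|Z|_{\Phi_j(w)},\qquad\Phi_j(w)=\frac{b_j+w\bar a_j}{a_j+w\bar b_j}. \tag{C2}$$

**Lemma 3.** *Put $\epsilon_1=\Lambda^2\epsilon$ and $\gamma=d^2\,\Xi^{-5}$.*

*(a) For all $Z\neq0$, all real $\theta_0$ and all $\tau>0$,*

$$P\big(|\sin(\arg U_jZ-\theta_0)|\le\tau\big)\le k^C\sqrt\tau+\text{negligible}.$$

*(b) For $|w|\le\epsilon_1$, we have $\langle|\Phi_j(w)-\langle\Phi_j(w)\rangle|^2\rangle\ge\gamma$.*

*Proof.* Place the origin at $y_j$, and let $h$ be $\chi$ or the function $f$ of Lemma 2. Shifting the white noise by $\pi^{-1/2}1_{I_j^\circ}h$ adds $\mathcal K*(1_{I_j^\circ}h)$ to $\phi_j$. Since $\mathcal K*h=h$, the added function differs from $h$ by $o(\tau_0)$ in every norm $\|\cdot\|_{x,1}$. We call this operation the shift by $h$.

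(a) Condition on all coordinates of the white noise except the real Gaussian coordinate $t$ along the shift by $\chi$. The density of $t$ is bounded. The values of $t$ for which $\phi_j$ is not truncated form an interval of length at most $CM$. Truncation has negligible probability.

By (A5), the phase $\theta=\arg Z$ obeys

$$\theta'=-p+\operatorname{Re}\big[q(e^{-2i\theta}-1)\big].$$

Differentiate twice in $t$. By (A7) and Gronwall's inequality, the last term contributes $O(\Lambda k^2\epsilon)$ to the first two derivatives of the outgoing phase. The change of basis at the ends of the block contributes negligibly. The outgoing phase therefore satisfies

$$|\partial_t\theta|\le Ck,\qquad\partial_t^2\theta=\frac sk\Big(\int\chi^2+o(1)\Big).$$

It comes close to at most $Ck^2$ of the values $\theta_0+\pi l$, $l\in\mathbb Z$. By strict convexity or concavity, it lies within $2\tau$ of any one of them on a set of length at most $C\sqrt{\tau k/|s|}$. This proves (a).

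(b) Let $\phi^\sharp$ be an independent copy of $\phi-\phi_j$, with its unconditioned law. Then $\hat\phi=\phi_j+\phi^\sharp$ is a speckle field. With probability at least $1/(2\Xi)$, the following hold together:

- $\hat\phi$ has the properties in Lemma 2.
- $\phi_j$ satisfies its bounds in (C1).
- $\|\phi^\sharp\|_{x,2}\le\Lambda^{-1/5}$ for $|x|\le k^3$.

On this event we compare the four shifts $h=0,\ \pm\chi/k^2,\ f$. None of them causes truncation. Outside $[-k^3,k^3]$ they change the potential negligibly, by (B2).

Integrating (A6) backwards through the block, we find that $\Phi_j(w)$ equals

$$\Phi[h]=C_1+e^{i\theta_1}\big(Q[h]+C_2e^{i\Psi[h]}\big)+O(\Lambda^3\epsilon^2), \tag{C3}$$

where

$$Q[h]=i\int_{-k^3}^{k^3}q(x)\exp\Big(2i\int_{-k^3}^xp\Big)dx,\qquad\Psi[h]=2\int_{-k^3}^{k^3}p\,dx.$$

The quantities $C_1$, $C_2$ and $\theta_1\in\mathbb R$ come from the two outer parts of the block and from $w$. They do not depend on $h$.

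On $[-k^3,k^3]$, the shifted potential is within $k^2\Lambda^{-1/5}$ of $s|\hat\phi+h|^2$ in the norm $\|\cdot\|_{x,3}$. Wherever $\|h\|_{x,1}\le1$, Lemma 1 therefore gives

$$|\rho|\le\epsilon\big(k^{1-k/4}+k^2\Lambda^{-1/5}\big).$$

By the choice of $\Lambda$, it follows that $|Q[h]|\le d/\Xi$ for $h=0,\pm\chi/k^2$. The same bound holds for the contribution of $|x|\ge X$ to $Q[f]$.

The equation for $p'$ gives

$$\exp\Big(2\int_0^x\operatorname{Re}m\Big)=\frac{p(0)}{p(x)}\big(1+O(X\epsilon)\big),\qquad|x|\le X.$$

Up to a phase, the remaining part of $Q[f]$ is therefore $B/2p(0)+O(X^2\epsilon^2)$. Lemma 2 and (B1) now give $|Q[f]|\ge d/3k$.

By (A7), $|\Psi[\pm\chi/k^2]-\Psi[0]|\le C/k$. The second difference of these three values of $\Psi$ has modulus at least $k^{-C}$. For one of the two signs, therefore,

$$\big|e^{i\Psi[\pm\chi/k^2]}-e^{i\Psi[0]}\big|\ge k^{-C}.$$

If $|C_2|\ge d/12k$, take this shift in (C3). Otherwise take $h=f$. In both cases

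$$|\Phi[h]-\Phi[0]|\ge2d/\Xi.$$

So, on our event, at least one of the four values $\Phi[h]$ is at distance $d/\Xi$ or more from $\langle\Phi_j(w)\rangle$. Let $P_*$ be the probability that the unshifted value is this far from the mean. The Cameron–Martin formula and the Cauchy–Schwarz inequality bound the corresponding probability after a shift by $e^{C\int|h|^2}\sqrt{P_*}$. Since $\int|h|^2\le Ck$,

$$\frac1{2\Xi}\le P_*+3e^{Ck}\sqrt{P_*}.$$

Thus $P_*\ge\Xi^{-3}$, and the variance is at least $d^2\Xi^{-5}$. ∎

## Appendix D: Growth of the transfer matrix

Let $T_{i\to l}$ be the transfer matrix of $V^0$ from $x_i$ to $x_l$. It acts on $\vec\psi=(\psi,\psi'/k_0)$, where $k_0$ is any number with $|k_0-k|\le2$. Up to a scalar factor, the change of coordinates from $\vec\psi$ to $Z$ is within $o(1)$ of an isometry. By (A5), every transfer matrix inside a single block has norm $1+o(1)$.

**Lemma 4.** *There are integers $n_\pm=L^\kappa\,\Xi^{O(1)}$ such that, for each $k$, the following hold with overwhelming probability:*

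*(a) $\|T_{i\to l}\|=1+o(1)$ whenever $|l-i|\le n_-$;*

*(b) $\|T_{i\to l}\|\ge e^{\Xi/2}$ whenever $|l-i|$ is even and at least $n_+$.*

*Proof.* We first choose norms in which the first-order term has mean zero. Define deterministic numbers by $w_J=0$ and $w_j=\langle\Phi_j(w_{j+1})\rangle$.

Since $\arg(U_j1)=\arg a_j+O(\Lambda\epsilon)$, Lemma 3(a) gives $|\langle\bar a_j/a_j\rangle|\le1-k^{-C}$. For small $w$, Eq. (C2) gives $|\Phi_j(w)-w\bar a_j/a_j|\le2\Lambda\epsilon$. Hence

$$|w_j|\le(1-k^{-C})|w_{j+1}|+2\Lambda\epsilon,$$

and induction yields $|w_j|\le\epsilon_1$.

Start from a deterministic $Z_i\ne0$. Put $Z_{j+1}=U_jZ_j$ and $\Gamma_j=\ln|Z_j|_{w_j}$. With $z=\bar Z/Z$, we have the expansion

$$\ln|Z|_w=\ln|Z|+\operatorname{Re}(wz)+(\operatorname{Im}wz)^2+O(|w|^3).$$

By (C2), $\Gamma_{j+1}=\ln|Z_j|_{\Phi_j(w_{j+1})}$, and $\Phi_j$ is independent of $Z_j$. Therefore $|\Gamma_{j+1}-\Gamma_j|\le C\epsilon_1$, and

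$$\langle\Gamma_{j+1}-\Gamma_j\mid Z_i,\dots,Z_j\rangle=\operatorname{Var}\big[\operatorname{Im}\big(z_j\Phi_j(w_{j+1})\big)\big]+O(\epsilon_1^3). \tag{D1}$$

The variance is taken at fixed $z_j$. It is at most $C\epsilon_1^2$.

As a function of $z_j$, this variance is a nonnegative quadratic form. By Lemma 3(b), its trace is at least $\gamma$. It is therefore at least $(\gamma/2)\sin^2(2\arg Z_j-\theta_j)$ for some deterministic $\theta_j$.

Apply Lemma 3(a) to the preceding block. With conditional probability at least $1/2$, the squared sine is at least $k^{-C}$. Also $\epsilon_1^3\le L^{-c}\gamma$ by (A1). Given the past, the mean increment of $\Gamma$ over two consecutive blocks is thus at least $\gamma_1=\gamma/\Xi$.

We now use Azuma's inequality. A martingale with $n$ increments bounded by $b$ deviates by more than $t$ with probability at most $2e^{-t^2/2nb^2}$. Set

$$n_-=\lfloor(\epsilon_1\Xi)^{-2}\rfloor,\qquad n_+=2\lceil\Xi\,\epsilon_1^2/\gamma_1^2\rceil.$$

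Both are $L^\kappa\Xi^{O(1)}$ by (A1).

Over at most $n_-$ steps, $\Gamma$ changes by at most $2\Xi^{-1/2}$, except with probability $2e^{-c\Xi}$. Apply this to two orthogonal initial vectors. A matrix of determinant one that nearly preserves both their lengths has norm $1+o(1)$, which gives (a).

Over an even number $n\ge n_+$ of steps, $\Gamma$ increases by at least $n\gamma_1/4\ge\Xi$, with the same bound on the failure probability. This gives (b).

Finally, take a union bound over $i$ and $l$, and use $\|T^{-1}\|=\|T\|$. ∎

## Appendix E: Proof of the theorem

We work on the event (C1). For $\kappa\ge10$ we have $\epsilon\le L^{-2}$, and (i) follows from (A5) applied to $V$. We cover the remaining wave numbers by $O(\ln L)$ unit windows and fix $k_0$ in each.

We need one stability estimate. Suppose the transfer matrices of $V^0$ at energy $E$, from $x_i$ to all sites up to $x_l$, have norm at most $K$. Let $\psi$ solve the equation with potential $\tilde V$ and energy $\tilde E$, where $|\tilde V-V^0|+|\tilde E-E|\le\Delta$ and $\Delta LK^2\le1$. Variation of constants gives

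$$\big|T_{i\to l}^{-1}\vec\psi(x_l)-\vec\psi(x_i)\big|\le C\Delta LK^2\,|\vec\psi(x_i)|. \tag{E1}$$

With overwhelming probability, Lemma 4 holds simultaneously on a grid of energies of spacing $L^{-400}$.

**Proof of (i).** Apply Lemma 4(a) at the grid energy nearest to the eigenvalue, and then (E1) with $K=2$ and $\tilde V=V$. It follows that $R$ is constant up to a factor $1+o(1)$ over any $n_-$ consecutive blocks. By (A5) the same holds inside each block.

**Proof of (ii).** The claim is trivial for $\kappa\ge1$. Fix a window below $k_L$ and enlarge it slightly. Let $n=L^\kappa\Xi^{O(1)}$ be an even integer that exceeds $n_+$ throughout the window.

Lemma 4(b) and (E1) imply the following *growth property*. For every energy in the window and every site $i$, in each direction in which at least $n$ blocks remain, $\|T_{i\to l}\|$ reaches $L^{100}$ within $n$ steps. Otherwise (E1) would bound the norm at the nearest grid energy by $2L^{100}$.

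*Step 1: decaying directions.* Let $L\le K\le L^{100}$. We define a unit vector $e_+(i,E,K)$ as follows.

- If $\|T_{i\to l}(E)\|\ge K$ for some $l$ with $i\le l\le\min(i+n,J)$, take the first such $l$. Let $e_+$ be the most contracted direction of $T_{i\to l}$.
- Otherwise take $l=\min(i+n,J)$, and let $e_+$ be parallel to $T_{i\to l}^{-1}(0,1)$. By the growth property, this case occurs only when $x_l$ is the wall.

Define $e_-$ in the same way to the left. Each vector depends only on the $n$ blocks on its own side.

Let $\psi$ be an eigenstate of $H$ whose energy is within $K^{-4}$ of $E$. Suppose that $|\vec\psi(x_l)|\le5|\vec\psi(x_i)|$ for all $|l-i|\le n$. Then, with angles taken modulo $\pi$,

$$\angle\big(\vec\psi(x_i),e_\pm(i,E,K)\big)\le C/K. \tag{E2}$$

To see this, normalize $|\vec\psi(x_i)|=1$. By (E1), $\vec\psi(x_i)$ is within $C/K$ of $T_{i\to l}^{-1}\vec\psi(x_l)$. In the first case, the component of the latter vector orthogonal to $e_+$ is at most $5/K$. In the second case it is zero, by the boundary condition.

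Call a site $i$ a *peak* of $\psi$ if $|\vec\psi(x_l)|\le2|\vec\psi(x_i)|$ for all sites $l$ with $|l-i|\le n+1$.

*Step 2: a peak determines the energy.* Let $H_i$ be the Dirichlet operator with potential $V^0$ on $[x_i-n\Lambda,x_i+n\Lambda]\cap[0,L]$. Suppose $i$ is a peak of an eigenstate with energy $E$.

Apply (E2) with $K=L^{100}$. With a suitable choice of signs, $|e_+-e_-|\le C/K$. Solve the equation with potential $V^0$ and energy $E$, starting at $x_i$ from $e_+$ to the right and from $e_-$ to the left. At the site $l$ of Step 1, each solution either has Cauchy data of size at most $1/K$ or vanishes at the wall.

Remove the small terminal data and the mismatch at $x_i$ by smooth corrections on unit intervals, and extend by zero. This gives a function $u$ in the domain of $H_i$ with

$$\|u\|_2\ge c,\qquad\|(H_i-E)u\|_2\le Ck^3/K.$$

Hence $H_i$ has an eigenvalue $E_0$ with $|E-E_0|\le L^{-80}$.

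*Step 3: there are no two distant peaks.* Suppose the same eigenstate has another peak $i'$, with $|i-i'|>2n+2$. Let $I_j$ be a block with endpoint $x_{i'}$. Both ends of $I_j$ satisfy the hypothesis of (E2). Applying it at the energy $E_0$ with $K=L^{20}$, and using (E1) across $I_j$, we obtain

$$\angle\big(T_{j\to j+1}(E_0)\,e_-(j,E_0,L^{20}),\ e_+(j+1,E_0,L^{20})\big)\le CL^{-20}. \tag{E3}$$

The eigenvalues of $H_i$ and the two vectors $e_\pm$ do not depend on $\phi_j$. Condition on all the other blocks. For each eigenvalue $E_0$ of $H_i$ in the window, Lemma 3(a) bounds the probability of (E3) by $L^{-9}$.

There are at most $L^2$ such eigenvalues, at most $L^2$ pairs $(i,j)$, and $O(\ln L)$ windows. Except with probability $L^{-4}$, no eigenstate has two peaks more than $2n+2$ sites apart.

*Step 4: exponential decay.* Let $i_*$ maximize $|\vec\psi(x_i)|$, and put $x_*=x_{i_*}$. This site is a peak. No site farther than $2n+2$ from $i_*$ is a peak, so each such site lies within $n+1$ of a site where $|\vec\psi|$ is more than twice as large.

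Starting from $i$, we can repeat this move at least $|i-i_*|/(n+1)-2$ times. Therefore

$$R(x)\le C\,R(x_*)\,2^{-|x-x_*|/((n+1)\Lambda)}.$$

Since $n\Lambda=L^{\kappa+O(\eta_L)}$, this proves (ii).

**Proof of (iii).** Write $\psi=R\sin\theta$ and $\psi'=kR\cos\theta$. Then $\theta'=k-(V/k)\sin^2\theta=k(1+o(1))$. On every unit interval, $\sin^2\theta$ and $\sin^4\theta$ therefore have means $1/2+o(1)$ and $3/8+o(1)$. If $R$ is flat across the box, this gives $PR=2/3+o(1)$.

In general, put $\ell_\pm=\min(L,L^{\kappa\pm C\eta_L})$ and $R_*=\max R$. Normalization, together with (i) and (ii), gives

$$c\,\ell_-R_*^2\le1\le C\ell_+R_*^2,\qquad c\,\ell_-R_*^4\le\int_0^L\psi^4dx\le R_*^2.$$

Hence $c\,\ell_-\le L\cdot PR\le C\ell_+^2/\ell_-$, which proves (iii) after increasing $C$.

The total failure probability, including that of (C1), is at most $L^{-4}$ plus a negligible term. ∎
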